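\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\umin}{u_{min}}
\newcommand{\umax}{u_{max}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}

\title{\bf Exact enumeration of the configuration classes of the three-dimensional Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\centering Abstract}

We determine every allowed pair of energy and magnetization of the spin-1/2 Ising model on the periodic $L\times L\times L$ lattice, for all even $L\ge 12$. The list of these configuration classes (CCs) is given by an explicit rule, and both the allowed and the forbidden classes are established by proof. At fixed magnetization there are at most three forbidden energies near the ferromagnetic end of the range, at most five near the antiferromagnetic end, and none elsewhere. The ferromagnetic end itself is found exactly. The restriction on the size is sharp: for $L=10$ the rule is violated by a perforated slab. On large hypercubic lattices of any dimension $d$ and even side, we show that all gaps lie within $O(d^2/\log d)$ of the two ends, and that this order cannot be improved.

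{\bf Keywords:} Ising model; configuration classes; density of states; entropic sampling; edge-isoperimetric problem.

\section{Introduction}

Flat-histogram simulations \cite{wl,dcn} estimate the number $\Omega(E,m)$ of configurations with energy $E$ and magnetization $m$. An empty bin in such a simulation may be a class that the walk has missed, or one that does not exist. To tell the two apart one needs the list of configuration classes (CCs), that is, of the pairs with $\Omega(E,m)>0$.

We consider the Ising model
\begin{equation}
\mathcal H=-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j-h\sum_i\sigma_i ,\qquad \sigma_i=\pm1,
\end{equation}
on a simple cubic lattice of $N=L^3$ sites with periodic boundaries. A class is fixed by the number $k$ of up spins and the number $u$ of unlike nearest-neighbor pairs, since $m=2k-N$ and $E=-J(3N-2u)$. The same list therefore serves the ferromagnet and the antiferromagnet.

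Louren\c{c}o and Dickman \cite{ld} proposed such a list for the square lattice. They located the gaps by examining rearrangements of compact clusters, strips and the chess board configuration. In three dimensions one expects the clusters of least surface to be droplets, tubes or slabs, according to the density \cite{lz,prest}. To exclude a class, however, one must control all shapes to within a single unit of energy.

Finding the least $u$ at given $k$ is the edge-isoperimetric problem. Ahlswede and Bezrukov \cite{ab} solved it for infinite grids and for finite two-dimensional grids; see Ref.~\cite{carlson} for tori. Alonso and Cerf \cite{ac} studied the minimizers in $\mathbb Z^3$ in detail. For the periodic cubic lattice, Bollob\'as and Leader \cite{bl} proved that
\[
u\ge 2\min\{3k^{2/3},\,2\sqrt{Lk},\,L^2\},\qquad k\le N/2 .
\]
Diskin and Samotij \cite{ds} have since given bounds of this kind for all product graphs. The Bollob\'as--Leader bound is exact for special $k$, but can miss the minimum by an amount of order $L$. These works do not decide which values above the minimum occur, and we know of no complete list of CCs in three dimensions.

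Here we derive that list for every even $L\ge12$; it is stated as Theorem~1 in Sec.~\ref{sec:res}. We take from Ref.~\cite{ld} the plan of examining the two ends of the range of $u$. From Ref.~\cite{bl} we take compression and the use of concavity on slices. What we add are estimates sharp enough to determine the lowest levels exactly, a way to undo the compressions without losing track of the gaps, and a construction of all remaining classes.

In Sec.~\ref{sec:cc} we find the forbidden classes. In Sec.~\ref{sec:con} we construct a configuration in each of the others. Section~\ref{sec:res} collects the results, shows that $L\ge12$ is needed, and treats other dimensions. Section~\ref{sec:conc} contains our conclusions.

\section{Configuration Classes}
\label{sec:cc}

Until Sec.~\ref{sec:res}, $L\ge12$ is even. We identify a configuration with its set $S\subset\{1,\dots,L\}^3$ of up spins and write $k=|S|$ and $l=k^{1/3}$. By spin reversal it is enough to list the classes with $k\le N/2$. If $e$ is the number of bonds inside $S$, we call
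\begin{equation}
b=u/2=3k-e
\end{equation}
the \emph{cost} of $S$. A closed lattice line parallel to an axis is \emph{full}, \emph{empty} or \emph{mixed}, and $b$ is the total number of arcs of $S$ on mixed lines. The cost of a planar set is defined in the same way. A \emph{prism} is a set invariant under translations along one axis, and a \emph{slab} is a union of consecutive full planes.

Put
\[
p(a)=\lceil2\sqrt a\,\rceil,\qquad A(q)=\lfloor q^2/4\rfloor ,
\]
so that $p(a)\le q$ if and only if $a\le A(q)$. The bracket $[\,\cdot\,]$ equals 1 if the enclosed condition holds and 0 otherwise. The list of classes is expressed through three thresholds, defined for $0<k<N$.

\emph{Droplets.} A \emph{quasicube} is a box with sides $x\le y\le z\le x+1$. Let $xyz$ be the largest quasicube volume not exceeding $k$, and let $r_0=k-xyz$, so that $r_0<yz$. The least cost of $k$ sites in $\mathbb Z^3$ is known \cite{ab,ac} to be
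\begin{equation}
P(k)=xy+yz+zx+p(r_0).
\end{equation}
This function is nondecreasing, and $P(k)\ge3l^2$. We set
\begin{equation}
\tau_0=P(k)+2\,[\,r_0=0\text{ and }k\ge8\,].
\label{t0}
\end{equation}

\emph{Tubes.} Let $q$ be the least positive integer with $k\le LA(q)$, and let $w=\lfloor q/2\rfloor$ and $r=k-LA(q-1)$. We set
\begin{equation}
\tau_1=\min\{L(q-1)+\pi(r),\;Lq+\epsilon\},\qquad
\pi(r)=\min_{v=1,\dots,w}\bigl(v+\lceil r/v\rceil\bigr),
\label{t1}
\end{equation}
where $\epsilon=1+[\,L\mid k\,]+[\,k=LA(q)\,]$.

\emph{Slabs.} Let $\rho$ be the distance from $k$ to the nearest multiple of $L^2$. We set
\begin{equation}
\tau_2=L^2+\varphi,\qquad
\varphi=\begin{cases}4+\rho,&\rho=0,1,\\
\min\{p(\rho),\,L+1+[\,L\mid k\,]\},&\rho\ge2.\end{cases}
\label{t2}
\end{equation}

Finally, let $\tau(k)=\min\{\tau_0,\tau_1,\tau_2\}$, and let $\I(k)$ be the set consisting of
\begin{equation}
\begin{array}{ll}
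P(k)&\text{for every }k,\\
Lq\text{ and }L^2+L&\text{if }L\mid k,\\
L^2&\text{if }\rho=0,\\
L^2+2\text{ and }L^2+3&\text{if }\rho=1.
\end{array}
\label{iso}
\end{equation}

\subsection{Classes near $\umin$}
\label{sec:low}

Call a set \emph{low} if $b<\tau(k)$. Our aim is to show that a low set with $k\le N/2$ has $b\in\I(k)$.

\subsubsection{Bounds on the cost}

A low set of any size obeys
\begin{align}
b&\le L^2+L+1,\label{B1}\\
b&<3l^2+l/2+2,\label{B2}\\
b&<(L+1)v+k/v\quad\text{for all integers }v\ge1,\label{B3}\\
b^2&<(L+1)(4k+L+1),\label{B4}
\end{align}
and, if $k\ge L$,
\begin{equation}
b\le L\kappa+L/2+1,\qquad \kappa\equiv\min\{2\sqrt{k/L},\,L+\tfrac12\}.
\label{B5}
\end{equation}

The first bound follows from $\varphi\le L+2$.

For Eq.~(\ref{B2}), put $x'=k/(yz)$. Schur's inequality, in the form $x'^2+y^2+z^2+3(x'yz)^{2/3}\ge2(x'y+yz+zx')$, gives $x'y+yz+zx'\le3l^2+1$, because the three numbers lie in $[x,x+1]$. Moreover,
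\[
2\sqrt{r_0}-\frac{r_0(y+z)}{yz}\le\frac{yz}{y+z}\le\frac{l+1}2 .
\]
Hence $P(k)-1<3l^2+l/2+3/2$, and $P(k)+1\le3l^2+2$ if $r_0=0$. So every integer $b<\tau_0$ satisfies Eq.~(\ref{B2}).

The right side of Eq.~(\ref{B3}) is least when $v(v-1)\le k/(L+1)\le v(v+1)$. This holds for $v=w$ or, if $q$ is even, possibly for $v=w-1$. In both cases $A(q-1)=v(q-1-v)$, so the right side equals $L(q-1)+v+r/v$, which exceeds $\tau_1-1$. For this $v$ we also have $|(L+1)v-k/v|\le L+1$, and squaring gives Eq.~(\ref{B4}).

If $\kappa=L+\frac12$, Eq.~(\ref{B5}) is Eq.~(\ref{B1}). Otherwise it follows from Eq.~(\ref{B4}), since $L\kappa(L+2-\kappa)\ge\frac32L^2>(L+1)^2$ for $2\le\kappa\le L+\frac12$.

We need two comparisons between the thresholds. Since $Lq\ge2\sqrt{Lk}$ and $L(q-1)+r/w=Lw+k/w$, we have $\tau_1\ge2\sqrt{Lk}+1$. For $k\ge N/2$ both $\tau_0$ and $\tau_1$ therefore exceed $\tau_2$. As $\tau_2$ is symmetric under $k\to N-k$, the complement of a low set with $k\le N/2$ is low. For small volumes,
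\begin{equation}
k\le6L\quad\Longrightarrow\quad \tau_0\le\lceil2\sqrt{Lk}\,\rceil+1\le\tau_1 .
\label{small}
\end{equation}
Indeed, $2\sqrt{Lk}-3l^2$ is then at least $\sqrt3\,l^{3/2}$ if $l\le3$, and at least $0.39\,l^2$ if $l\ge3$. In either case it exceeds $l/2+1$, and Eq.~(\ref{B2}) applies to $b=\tau_0-1$.

\subsubsection{Slices and compressions}

Consider a set of area $a$ and cost $c$ in a periodic $L\times L$ plane. At least one of the following applies.
\begin{itemize}
\item[(a)] It has no full line. Then $c$ is at least the number of occupied rows and columns, so $c\ge p(a)$. If $a=A(c)>0$, the set is a rectangle whose sides differ by at most one.
\item[(b)] It has no empty line. Then $c\ge p(L^2-a)$.
\item[(c)] It has a full and an empty line. These are parallel, and all $L$ transverse lines are mixed. Either the set is a union of parallel lines, and $c$ is a multiple of $L$, or $c\ge L+1+[\,L\mid a\,]$.
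\end{itemize}
In every case
\begin{equation}
c\ge g(a)\equiv\min\{2\sqrt a,\;L,\;2\sqrt{L^2-a}\},
\end{equation}
and $g$ is concave on $[0,L^2]$.

To \emph{compress} $S$ along an axis, replace its trace $C$ on each line parallel to that axis by $\{1,\dots,|C|\}$. We call these traces \emph{columns}. The cost decreases by exactly
\begin{equation}
\sum_{C\text{ mixed}}(\text{arcs of }C-1)+\sum_{\langle C,C'\rangle}\min\{|C\setminus C'|,\,|C'\setminus C|\},
\label{comp}
\end{equation}
where the second sum runs over adjacent columns. A set unchanged by all three compressions is a \emph{stack}. Its slices normal to any axis are nested. If they have areas $M=a_1\ge\dots\ge a_L=\mu$ and costs $c_1,\dots,c_L$, then
\begin{equation}
b=M-\mu+\sum_{t=1}^Lc_t .
\end{equation}
We first classify low stacks, and return to general sets in Sec.~\ref{sec:lift}.

\subsubsection{Compact configurations}
\label{sec:drop}

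Suppose a low stack has no full line. Its cost is then the same as in $\mathbb Z^3$, so $P(k)\le b<\tau_0$. Thus $k=xyz\ge8$ is a quasicube volume, and $b\le P(k)+1$.

Let $X$, $Y$ and $I$ count the sites with exactly two, one and no coordinates equal to 1. Then
\[
k=1+X+Y+I,\qquad b=3+2X+Y=k+2+X-I .
\]
The sites counted by $I$ form a translated stack whose three projections are counted in $Y$, so $Y\ge P(I)$. Let $X_0,Y_0,I_0$ be the values for the quasicube, for which $Y_0=P(I_0)$.

If $X>X_0$, then $b\le P(k)+1$ gives $I\ge I_0$. Hence $Y\ge Y_0$, and the stack has more than $k$ sites, which is absurd. So $X\le X_0$. The sides of the bounding box add up to $X+3\le x+y+z$, and this box contains $xyz$ sites. \emph{A low stack without full lines is therefore a quasicube with sides at least two.}

\subsubsection{Tubes}
\label{sec:tube}

Next suppose that a low stack has a slicing with $\mu\ge1$ and $c_t\ge p(a_t)$ for all $t$. We assume $M>\mu$ and derive a contradiction. Note that $k\ge L$ and $p(\mu)\le q\le p(M)$.

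If $q=p(\mu)$, then $b\ge Lq+M-\mu+[\,M>A(q)\,]$. Because $\mu<k/L<M$, this is at least $Lq+\epsilon$. If $q=p(M)=p(\mu)+1$, put $v=M-A(q-1)\le w$. At least $\lceil r/v\rceil$ slices have area above $A(q-1)$, so $b\ge L(q-1)+\lceil r/v\rceil+v$. Both cases give $b\ge\tau_1$. Hence $p(M)\ge p(\mu)+2$.

If $\sqrt M-\sqrt\mu<1$, then $p(M)=p(\mu)+2$. Put $v=\lceil p(\mu)/2\rceil$. Every slice satisfies $a_t\le v\,(p(a_t)-v)$. This is just $a_t\le A(p(a_t))$, except when $p(a_t)=2v+2$, where it follows from $M<(v+1)^2$. Also $M-\mu>A(p(\mu)+1)-A(p(\mu))=v$. Summing gives $b>(L+1)v+k/v$, contrary to Eq.~(\ref{B3}).

There remains $\sqrt M-\sqrt\mu\ge1$. Put $x=\sqrt M+\sqrt\mu$ and $\alpha=2\sqrt\mu$, so that $2\le\alpha\le x-1$. Bounding $2\sqrt a$ by its chord on $[\mu,M]$, we find
\begin{equation}
b\ge\Psi(\alpha)\equiv L\alpha+x(x-\alpha)+\frac{4k-L\alpha^2}{2x}.
\end{equation}
At fixed $x$ and $k$ this is concave in $\alpha$, so $b\ge\Psi(2)$ or $b\ge\Psi(x-1)$.

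At the first endpoint, the inequality $x^2+2l^3/x\ge3l^2+(x-l)^2$ gives
\[
\Psi(2)-3l^2\ge(x-l)^2-2x+2L(1-1/x),
\]
where $x\ge3$ and $(x-l)^2-2x\ge-2l-1$. Let $l\le L/2$. The right side is at least $L/2-1$ for $x\ge4$, and at least $4L/3-8$ for $x\le4$. Both values are at least $L/4+2$, which contradicts Eq.~(\ref{B2}). Let $l>L/2$. Then $2\sqrt{Lk}\le17l^2/6$, and
\[
\Psi(2)-2\sqrt{Lk}\ge l^2/6-2l-1+4L/3\ge4L/3-7>L/2+1,
\]
which contradicts Eq.~(\ref{B5}).

At the second endpoint,
\[
\Psi(x-1)=\frac{(L+2)x}2+\frac{4k-L}{2x}\ge\sqrt{(L+2)(4k-L)} .
\]
For $k\ge(L+1)^2/2$ this contradicts Eq.~(\ref{B4}). For $L\le k\le(L+1)^2/2$ we have
\[
(L+2)(4-L/l^3)\ge9l+10 .
\]
By concavity in $l$ it suffices to check this at the two ends. There the left side is at least $3L+6$ and $4L+6$, while $l\le L/5$ and $l\le2L/5$, respectively. Since $l>2.2$, it follows that $b^2\ge9l^4+10l^3\ge(3l^2+l/2+2)^2$, contrary to Eq.~(\ref{B2}).

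\emph{Thus a low stack with $\mu\ge1$ and all $c_t\ge p(a_t)$ is a prism.}

\subsubsection{Configurations with a neck}
\label{sec:neck}

Now suppose that a low stack has a slicing with
\begin{equation}
1\le\mu\le L^2-M,\qquad \alpha\equiv2\sqrt\mu\le L-3 .
\label{neck}
\end{equation}
If $M\le L^2/4$, then $c_t\ge p(a_t)$ for all $t$, and the stack is a prism. Assume $M>L^2/4$, and put $D=M-\mu$ and $\beta=g(M)\ge\alpha$. We have $\kappa\ge\alpha$, and the chord of $g$ gives
\begin{equation}
b-L\kappa\ge F\equiv D+\frac{L(\beta-\alpha)(\kappa^2-\alpha^2)}{4D}-L(\kappa-\alpha).
\end{equation}
We show that $F>L/2+1$, which contradicts Eq.~(\ref{B5}).

First let $M\le3L^2/4$, so that $\beta=L$. Put $\delta=L-\alpha$ and $\lambda=D/\delta\ge(L+\alpha)/4$. If $\lambda\le L/2+1/4$, minimizing over all real $\kappa$ gives
\[
F\ge\alpha\Bigl(L-\lambda-\frac{L\alpha}{4\lambda}\Bigr)\ge\frac\alpha2\Bigl(\delta-\frac12\Bigr)\ge L-\frac52 .
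\]
The last two steps follow by checking the endpoints of a concave function, first of $\lambda$ and then of $\alpha$. If $\lambda>L/2+1/4$, then $F$ decreases with $\kappa$, and we may set $\kappa=L+\frac12$. Using $\delta(\alpha+\frac12)\ge2L$ and the inequality of the means, we obtain
\begin{align*}
F&\ge\sqrt{L\delta(\delta+\tfrac12)(L+\alpha+\tfrac12)}-L(\delta+\tfrac12)\\
&\ge L\sqrt{(\delta+2)(\delta+\tfrac12)}-L(\delta+\tfrac12)>\frac{7L}{12}\ge\frac L2+1 .
\end{align*}

Next let $M>3L^2/4$. Then $D=L^2-(\alpha^2+\beta^2)/4\le L^2$, so
\[
F\ge L^2-\frac{\alpha^2+\beta^2}4+\frac{(\beta-\alpha)(\kappa^2-\alpha^2)}{4L}-L(\kappa-\alpha).
\]
The right side decreases with $\kappa$, so we again set $\kappa=L+\frac12$. It is concave in $\beta\in[\alpha,L]$. At $\beta=\alpha$ it equals $\alpha(L-\alpha/2)-L/2\ge3L/2-2$. At $\beta=L$ it is at least $\alpha(3L-1-2\alpha)/4-L/4\ge5L/4-5/2$. Both values exceed $L/2+1$.

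\emph{Thus a low stack satisfying Eq.~(\ref{neck}) is a prism.}

\subsubsection{Slabs}
\label{sec:slab}

Suppose a low stack has $\mu=0$ and $M=L^2$, so that $\sum_tc_t<\varphi$. Call a slice \emph{partial} if $\rho_t\equiv\min\{a_t,L^2-a_t\}>0$. Such a slice costs at least 2.

Assume there are two or more partial slices. Each then costs less than $L$, since $\varphi\le L+2$. Hence $c_t\ge p(\rho_t)$, and $\rho\le\sum_t\rho_t$ gives $\sum_tc_t\ge\max\{4,p(\rho)\}$. The sum equals 4 only for two partial slices with $\rho_t=1$, and then $\rho\ne1$. In all cases $\sum_tc_t\ge\varphi$, which is impossible.

If there is just one partial slice and $\rho\ge2$, cases (a)--(c) give $c_t\ge\varphi$ unless this slice is a union of parallel lines. \emph{The stack is therefore a prism, or a slab with one site added or removed.}

\subsubsection{Perforated slabs}
\label{sec:perf}

The last case is a low stack with $\mu=0$ and $M<L^2$, whose first slice has full lines in both directions.

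Suppose the second slice has no full line along one of these two axes. Along that axis the stack has between 1 and $L-1$ full lines, and at least $L$ empty ones. The slicing normal to it satisfies Eq.~(\ref{neck}), so Sec.~\ref{sec:neck} applies. We may therefore assume that the first two slices both have full lines in both directions. By (b),
\[
c_1,\,c_2\ge2s,\qquad s\equiv\sqrt{L^2-M}\ge1 .
\]
We exclude three ranges of $M$ in turn.

\emph{(i) $M\le L^2/4$.} Here $c_t\ge2a_t/\sqrt M$, and the first slice exceeds this bound by at least $(\sqrt3-1)L$. Therefore
\[
b\ge M+2k/\sqrt M+0.73L\ge3l^2+0.73L,
\]
contrary to Eq.~(\ref{B2}).

\emph{(ii) $L^2/4<M\le3L^2/4$.} Here $c_t\ge La_t/M$, with an excess of at least $2s-L$ in each of two slices. Since $4k\ge L\kappa^2$,
\[
b-L\kappa\ge\frac{(M-L\kappa/2)^2}M+4s-2L .
\]
Put $\xi=M/L^2-25/48\le11/48$, and note that $L\kappa/2\le25L^2/48$. If $\xi\le0$, then $4s-2L>0.76L$. If $\xi\ge0$, we bound $s$ by its chord, and the right side is at least
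\[
L\bigl\{16\xi^2+3.3\,(11/48-\xi)\bigr\}\ge0.586L .
\]
Both bounds exceed $7L/12\ge L/2+1$, contrary to Eq.~(\ref{B5}).

\emph{(iii) $M>3L^2/4$.} Now $s<L/2$ and $c_t\ge2sa_t/M$, so $b\ge M+2s\theta$ with $\theta=k/M$. Equations (\ref{B1}) and (\ref{B4}) give
\[
\theta\le\theta_*\equiv\frac{s^2+L+1}{2s},\qquad
\psi(\theta)\equiv(M+2s\theta)^2-(L+1)(4M\theta+L+1)<0 .
\]
The function $\psi$ decreases up to $\theta_*$, because $s(L^2+L+1)<(L+1)M$. Hence $\psi(\theta_*)<0$, which reads
\begin{equation}
\Bigl(1-\frac{s^2}{L^2}\Bigr)\Bigl(s+\frac{L+1}s\Bigr)>\frac12\Bigl(L+1+\frac1{L+1}\Bigr).
\label{hole}
\end{equation}
Since $s^3\ge L^2s/3-2L^3/27$, the left side is at most
\[
\frac{L+1}s+\Bigl(\frac23-\frac{L+1}{L^2}\Bigr)s+\frac{2L}{27},
\]
which is convex in $s$. Evaluate this at $s=\sqrt{14}$ and at $s=L/2$. Both results are below $6.53$ at $L=12$, and their derivatives with respect to $L$ are below $0.41$ for $L\ge12$. The right side of Eq.~(\ref{hole}) is above $6.53$ at $L=12$, and its derivative is above $0.49$. It follows that the integer $s^2$ is at most 13.

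Now $5s-s^2\ge4$, so $\psi(5/2)\ge L^4-(L+1)(10L^2+L+1)>0$. As $\theta_*\ge\sqrt{L+1}>5/2$, we must have $\theta>5/2$, and so $b>L^2+4$. Since $b<\tau_1\le Lq+3$, this forces $q>L$, that is,
\[
k>L^3/4\ge3L^2 .
\]
Write $k=\nu M+\sigma$ with $\nu\ge3$ an integer and $0\le\sigma<M$. By concavity, $\sum_tg(a_t)$ is least when all areas but one equal $0$ or $M$. Thus
\begin{equation}
b-L^2\ge2\nu s+g(\sigma)-s^2 .
\label{lump}
\end{equation}

Suppose $\nu=3$ and $\sigma\le3L^2/4$. The right side is then at least $5+g(\sigma)$. For $\sigma\ge L^2/4$ this contradicts Eq.~(\ref{B1}). For $\sigma<L^2/4$ we have $q=L+1$, $r<\sigma$ and $\pi(r)=p(r)$, so that $\tau_1\le L^2+2\sqrt\sigma+1<b$.

In the remaining cases, the areas $M,\dots,M,\sigma$ include four of the form $L^2-s^2$ (three times) and $L^2-s'^2$, with $s\le s'<L/2$. The $L^2$-periodic extension $\bar g$ of $g$ is subadditive. Its value at the sum of these four areas is at most $2\sqrt{3s^2+s'^2}\le2s+2s'$, whereas they contribute $6s+2s'$ to Eq.~(\ref{lump}). Therefore
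\[
b-L^2\ge\bar g(k)+4s-s^2>\min\{2\sqrt\rho,L\}+1 .
\]
We also have $b-L^2\ge8s-s^2\ge7$. Together these give $b\ge\tau_2$. \emph{Perforated slabs thus supply no further low stacks.}

\subsubsection{General configurations}
\label{sec:lift}

Call a set \emph{rigid} if it is a quasicube with sides at least two, a prism, or a slab with one site added or removed.

Take a low stack with $k\le N/2$, and slice it normal to the axis with the most mixed lines. Then $\sum_tc_t\le2b/3$, and by Eq.~(\ref{B1}) some slice costs at most $L-3$. Passing to the reflected complement if necessary, we may assume that $\mu\le L^2-M$ and $2\sqrt\mu\le L-3$. If $\mu\ge1$, Sec.~\ref{sec:neck} applies. If $\mu=0$ and $M=L^2$, Sec.~\ref{sec:slab} applies. Otherwise the first slice has full lines in zero, one or two directions. These cases are covered by Sec.~\ref{sec:drop}, Sec.~\ref{sec:tube} (slicing normal to the full lines) and Sec.~\ref{sec:perf}, respectively. A quasicube with at least $N/2$ sites is not low, and the other rigid types are preserved by taking complements. Hence the original stack is rigid.

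We next find the costs of low rigid sets with $k\le N/2$. A quasicube costs $P(k)$.

A prism costs $Lc$, where $c\le L+1$ is the cost of its cross section. If $c\le L$, case (b) is impossible, case (c) gives a slab, and case (a) gives $c=q$. So its cost lies in $\I(k)$. By Eqs.~(\ref{t1}), (\ref{t2}) and (\ref{small}), it also satisfies $\tau\le b+2$, unless it is a slab or its cross section is a rectangle with both sides at least two.

A slab with one site added or removed costs at least $L^2+1$. Here $\tau_1\le Lq+1$, so it can be low only if $k>L^3/4\ge3L^2$. Its cost is then $L^2+2$ or $L^2+3$, and $\tau\le b+3$.

Finally, let $S$ be any low set with $k\le N/2$. We show that it is rigid by induction on the sum of the coordinates of its sites. If $S$ is not a stack, some compression turns it into a low set $S^*\ne S$ with a smaller sum, and $S^*$ is rigid. The decrease (\ref{comp}) is less than $\tau-b(S^*)$. We use the fact that the vertex connectivity, and hence the edge connectivity, of a Cartesian product of connected graphs is at least the sum of their vertex connectivities \cite{sab}.

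Suppose $S^*$ is a quasicube, a rectangular prism with sides at least two, or a slab. It wraps around $i=0$, 1 or 2 axes, respectively, and $\tau-b(S^*)\le2+i$. The compression was not along a wrapped axis, since $S\ne S^*$. The nonempty columns of $S$ have equal sizes and form a $(2+i)$-edge-connected graph with at least four vertices. If they were not all identical, at least $2+i$ adjacent pairs would contribute to Eq.~(\ref{comp}). If they were identical but had several arcs, the first sum would be at least 4. So $S$ is a translate of $S^*$.

Suppose $S^*$ is any other prism, so that $\tau-b(S^*)\le2$. Along each cycle parallel to its axis, the columns of $S$ have equal sizes. They must be identical, since otherwise two pairs contribute to Eq.~(\ref{comp}). So $S$ is a prism.

Suppose $S^*$ is a slab with one site added or removed. If the compression was parallel to the slab, $S$ clearly has the same form. Otherwise all columns but one have equal sizes. They form a 3-edge-connected graph, so they are identical, and consist of a single arc. The exceptional column must contain this arc or be contained in it, since otherwise four pairs contribute. Again $S$ is rigid.

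\emph{In summary, every set with $1\le k\le N/2$ has $b\ge\tau(k)$ or $b\in\I(k)$.}

\subsection{Classes near $\umax$}
\label{sec:top}

For $k\le N/2$ the largest cost is $3k$, attained within one sublattice, and $e$ measures the distance from it. Put $j=N/2-k$ and define
\begin{equation}
\G_0=\{1,2,3,4,7\},\quad\G_1=\{1,2,3\},\quad\G_2=\{1,2\},\quad\G_3=\{1\},
\label{gaps}
\end{equation}
with $\G_j$ empty for $j\ge4$.

After a translation, we may assume that the number $y$ of odd sites in $S$ is at most $k/2$. There are then $y+j$ vacant even sites. Reversing all even spins gives a set $S'$ with
\begin{equation}
|S'|=2y+j\le N/2,\qquad b(S')=3j+e .
\label{flip}
\end{equation}
Suppose $e\in\G_j$. We cannot have $y=0$, which gives $e=0$, or $y=1$, which gives $5-j\le e\le6$. For $j=0,1,2,3$ the cost of $S'$ is at most $7,6,8,10$, respectively. These values are below $\tau_1$, $\tau_2$ and every member of $\I$ other than $P$, so Sec.~\ref{sec:low} gives $b(S')\ge P(2y+j)\ge P(4+j)$. But $P(4+j)=8,10,11,12$. \emph{Hence all $e\in\G_j$ are forbidden.}

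For later use we construct the nearby classes when $j\le25$. Take $y\le25$ odd sites. Put the first two at opposite corners of a plaquette in the plane $x_3=2$, and the others in $x_3=6$. Occupy all even sites except for $y+j$ vacancies. Then $e=6y-t$, where $t$ counts the bonds between occupied odd sites and vacancies.

A vacancy in the plane $x_3=9$, which has at least 72 even sites, contributes nothing to $t$. The first two odd sites have two common neighbors, contributing 2 each, and eight other neighbors, contributing 1 each. Thus $y=1$ gives all $e\ge0$ in $[5-j,6]$, $y=2$ gives all $e\ge0$ in $[8-j,12]$, and each $y\ge3$ gives all of $[6y-5,6y]$. \emph{For $j\le25$, every $e\in[0,150]$ outside $\G_j$ is allowed.}

\section{Construction of the Allowed Classes}
\label{sec:con}

Let $k\le N/2$, and call an integer $b$ \emph{admissible} if $3k-b$ is nonnegative and not in $\G_j$. We must realize the admissible values that are at least $\tau$ or belong to $\I(k)$.

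For $k=1,\dots,7$ we have $\tau=P(k)$ and $3k-P(k)=0,1,2,4,5,7,9$. Unions of paths give every $e<k$. The other values are given by a $2\times2$ square or $2\times3$ rectangle, with a tail if needed, and by a $2\times2\times2$ cube without a corner. From now on $k\ge8$.

\subsection{Filling the interior of the range}
\label{sec:fill}

A \emph{seed} is a stack $B$ of $k-1$ sites, contained in $x_3\le L-3$, with at least two sites in the plane $x_3=1$. Starting from $B_1=B$, remove sites one at a time from the top occupied slice, to obtain stacks $B_i$ of $k-i$ sites for $i\le6$. Each removal destroys at most five bonds. The first destroys at most four, unless $B$ is a slab.

We restore the volume by placing $i$ sites in the planes $x_3=L$ and $L-1$, under the flat bottom of $B_i$. One site can add 0 or 1 bonds. Two sites can add 0, 1, 2 or 3, the last by a domino lying against the bottom. Three or more can add any number from 0 to 4, with unused sites left isolated. This realizes every $e$ from $e(B_6)$ to $e(B)+1$, except possibly $e(B)-1$ when $B$ is a slab.

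To go lower, reserve a segment of eleven sites in the plane $x_3=L-1$. Six spins on it can form any number of bonds from 0 to 5. Let $Z$ be the segment together with its neighbors. It is disjoint from $B_6$ and has at most 31 even sites. Move the odd sites of $B_6$, one at a time, to vacant even sites outside $Z$. Each move lowers $e$ by at most 6, so the six reserved spins supply every value that is skipped.

If all odd sites are moved, we reach $e=0$. Otherwise the even sites outside $Z$ are all occupied, and at most $25-j$ odd sites remain. Then $j\le25$ and $e\le150$, and Sec.~\ref{sec:top} supplies the rest.

\emph{A seed $B$ thus yields every admissible $b\ge b(B)+2$, except possibly $b(B)+4$ when $B$ is a slab.}

\subsection{Reaching the threshold}

A \emph{patch} is a Young diagram laid on a flat face. A patch of $a$ sites with bounding rectangle $v\times v'$ exists whenever $v+v'-1\le a\le vv'$, and it adds $c=v+v'$ to the cost. If $c\le a$ and the face has room for a larger rectangle, the patch can be \emph{stretched} to one of cost $c+1$. Along a periodic direction we use side lengths of at most $L-1$.

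\emph{Droplets.} Let $\tau=\tau_0$. Then $3l^2\le L^2+L+2$, so the sides involved are at most $l+1\le L-3$. A quasicube with a patch realizes $P(k)$, and the same construction gives a seed of cost $P(k-1)\le P(k)$.

Only $P(k)+1$ remains, in the case $r_0>0$ and $p(r_0)=p(r_0-1)\le r_0$. If $p(r_0)<y+z$, stretch the patch. Otherwise $y+z\le r_0<yz$, so $z\ge3$. Take a $y\times z$ patch with $r_0+1$ sites and delete its site $(1,2)$. This site has three neighbors in the patch, so the cost rises by one.

\emph{Tubes.} Let $\tau=\tau_1<\tau_0$. By Eq.~(\ref{small}) and $\tau\le L^2+L+2$, we have $6\le q\le L+2$. In particular $w\ge3$, and the cross sections below have sides at most $L/2+1$.

Suppose first that $\tau_1<Lq+\epsilon$. Then $\pi(r)\le L+1$, since $\epsilon=3$ would give $\pi(r)=L+w\ge L+3$. The optimal rectangle has length at most $L-1$, because width one is optimal only for $r\le3$. Lay the patch on a face of width $w$ of the rectangular prism with cross section $w\times(q-1-w)$. This realizes $\tau_1$. An optimal patch of $r-1$ sites gives a seed of cost at most $\tau_1$. If the seed costs exactly $\tau_1$, then $\pi(r)\le r$, and stretching realizes $\tau_1+1$.

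Suppose next that $\tau_1=Lq+\epsilon$. Take the prism on a Young diagram of area $a=\lceil k/L\rceil$ and bounding rectangle $w\times(q-w)$. Its cost is $Lq$. Since $a>A(q-1)\ge q$, the diagram has an outer corner with both coordinates at least 2. This corner and the site $(1,1)$ have two neighbors each, while $(1,2)$ has three. Removing a proper arc from the line through a site with two neighbors adds 1 to the cost. Removing the whole line adds nothing.

Put $i=La-k<L$. Removing $i+1$ sites from the corner line gives a seed of cost at most $Lq+1$, which covers all $b\ge Lq+3$. If $i\ge1$, removing $i$ sites realizes $Lq+1$. To realize $Lq+2$ for $i\ge2$, remove $i-1$ sites from the corner line and one from the line $(1,1)$. For $i=1$, remove one site from the line $(1,2)$. For $i=0$ and $a<A(q)$, use the construction for $i\ge2$ with area $a+1$ and $i=L$.

\emph{Slabs.} Let $\tau=\tau_2<\min\{\tau_0,\tau_1\}$. As $\tau_2\ge L^2+3$, we have $q>L$ and $k>3L^2$. We use a slab with one incomplete layer. There are four cases.
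\begin{itemize}
\item If $\rho\le1$, take as seed a slab with zero, one or two adjacent sites removed, for $k\equiv1,0,-1\pmod{L^2}$, respectively. Its cost is $L^2$, $L^2+2$ or $L^2+3$. Each covers all $b\ge\tau_2$.
\item If $\rho\ge2$ and $\varphi<p(\rho)$, then $\rho>3L$. Filling the layer row by row gives a seed of cost at most $L^2+L+1$. It also realizes $L^2+L+1$ if $L\nmid k$. A strip with an incomplete row on each side realizes $L^2+L+2$.
\item If $\rho\ge2$, $\varphi=p(\rho)$ and $k\equiv\rho$, a patch realizes $\tau_2$. A patch of $\rho-1$ sites gives a seed of cost at most $\tau_2$. If the two costs are equal, stretching realizes $\tau_2+1$.
\item If $\rho\ge2$, $\varphi=p(\rho)$ and $k\equiv-\rho$, use patches of vacancies, which have the same costs. The seed costs $L^2+p(\rho+1)\le\tau_2+1$. Stretching realizes $\tau_2+1$ and $\tau_2+2$, as far as these do not exceed $L^2+\rho+1$, which suffices for $\rho\ge6$. For $\rho\le5$, take a row of $\rho-1$ surface vacancies and one isolated vacancy, either at the surface or inside the slab. These give $L^2+\rho+2$ and $L^2+\rho+3$.
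\end{itemize}

It remains to realize the members of $\I(k)$ below $\tau$. The values $P(k)$, $Lq$ and $L^2$ are given by a quasicube, a prism on a Young diagram, and a slab. The others can lie below $\tau$ only if $k>3L^2$, and $L^2+L$ only if also $\rho\ne0$. A slab carrying a strip realizes $L^2+L$. A slab with one added site or vacancy realizes $L^2+2$ if the defect is at the surface, and $L^2+3$ if it is away from it.

\section{Results}
\label{sec:res}

\subsection{The simple cubic lattice}

Sections \ref{sec:cc} and \ref{sec:con} prove our main result.

\medskip
\noindent{\bf Theorem 1.} \emph{Let $L\ge12$ be even and $1\le k\le L^3/2$. Define $\tau=\min\{\tau_0,\tau_1,\tau_2\}$ and $\I$ by Eqs.~(\ref{t0})--(\ref{iso}), and $\G_j$ by Eq.~(\ref{gaps}). The periodic simple cubic lattice has a configuration with $k$ up spins and $u$ unlike pairs if and only if $b=u/2$ is an integer such that}
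\begin{enumerate}
\item \emph{$b\ge\tau(k)$ or $b\in\I(k)$, and}
\item \emph{$b\le3k$ and $3k-b\notin\G_{L^3/2-k}$.}
\end{enumerate}

In particular, $\umin=2\min(\{\tau(k)\}\cup\I(k))$. Since $\tau$ exceeds $\umin/2$ by at most four, at most three classes are missing at the lower end. Table~\ref{tab} illustrates the kinds of gap that occur there.

\begin{table}[ht]
\centering
\caption{Lowest allowed values of $b=u/2$ for $L=12$, from Theorem 1.}
\label{tab}
\begin{tabular}{c|l|l}
\hline\hline
$k$&A minimizing shape&Allowed values\\
\hline
64&cube&$48,\ 50,\ 51,\dots$\\
288&prism of cross section 24&$120,\ 122,\ 123,\dots$\\
300&square prism&$120,\ 123,\ 124,\dots$\\
576&slab&$144,\ 148,\ 149,\dots$\\
577&slab and one site&$146,\ 147,\ 149,\ 150,\dots$\\
648&slab and strip&$156,\ 158,\ 159,\dots$\\
\hline\hline
\end{tabular}
\end{table}

The theorem is false for $L=10$. At $k=273$ the formulas give $\tau_0=130$, $\tau_1=110$, $\tau_2=111$ and $\I=\{130\}$. But a slab of thickness three pierced by a $3\times3$ hole has 273 sites and cost $91+3\cdot6=109$.

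\subsection{Other dimensions}

On the square lattice, cases (a)--(c) call for a small correction to Ref.~\cite{ld}. It is stated there that $\umin+2$ is forbidden whenever $L\mid k$ and only extended configurations attain $\umin$. For $k\le L^2/2$ this hypothesis means $p(k)\ge L+1$, whereas the gap requires $p(k)\ge L+2$. For $L=10$ and $k=30$, for example, only strips attain $u=20$, yet a $5\times6$ rectangle has $u=22$.

The method of Sec.~\ref{sec:fill} extends to any dimension $d\ge2$, where $N=L^d$ and $b=dk-e$. Let $i=\lceil\frac12\log_2d\,\rceil$. Any number $t<2d$ of bonds can be formed from separated $i$-dimensional unit cubes, with $i2^{i-1}$ bonds each, and fewer than $i2^{i-1}$ dominoes. This takes at most $4d/i+i2^i$ sites. Adding isolated sites, we obtain sets $\Gamma_0,\dots,\Gamma_{2d-1}$ of a common size $\gamma=O(d/\log d)$. Each has equally many even and odd sites, and $\Gamma_t$ has $t$ bonds. They fit, with their neighbors, in a box $Z$ depending only on $d$.

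For $\gamma<k\le N/2$, take a stack of least cost with $k-\gamma$ sites. It has at least $e_{max}-2d\gamma$ bonds, where $e_{max}$ is the maximum for $k$ sites. None of its sites has all coordinates above $2^{-1/d}L$, so for large $L$ there is room for $Z$ outside it. Move its odd sites to even sites outside $Z$, as before. Each move destroys at most $2d$ bonds, and the sets $\Gamma_t$ supply the skipped values.

The process reaches $e=0$, or else stops with $j=N/2-k\le|Z|$ and $e\le2d|Z|$. In the latter case let $S'$ consist of $\Gamma_t$, $y$ isolated odd sites and $y+j$ isolated even sites. Reversing the even spins gives $k$ up spins with $e=d(\gamma+2y)-t$. For large $L$ this covers all $e$ from $d\gamma$ to $2d|Z|$. Hence every $e$ with $d\gamma\le e\le e_{max}-2d\gamma$ is allowed. For $k\le\gamma$ this range is empty.

To see that gaps do extend this far, take $k=N/2$. Let $y_0$ be the largest integer with $y_0\log_2(2y_0)\le2d-2$, so that $y_0\sim2d/\log_2d$. Suppose $e=2d(y_0-1)+1$. As in Eq.~(\ref{flip}), $e$ is the cost of a set of $2y\le N/2$ sites, and $e\le2dy$ forces $y\ge y_0$. Compress this set to a stack. For large $L$ the stack has no full line, since at least $L/2$ slices normal to such a line would be neither full nor empty. Deleting outer corners then never raises the cost, and we arrive at $2y_0$ sites of cost at most $e$.

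An even torus is a subgraph of a hypercube, in which $2y_0$ sites span at most $y_0\log_2(2y_0)$ bonds \cite{hart}. The cost is therefore at least $2dy_0-(2d-2)=e+1$, a contradiction. We have proved the following.

\medskip
\noindent{\bf Theorem 2.} \emph{There is an absolute constant $C$ with the following property. For every $d\ge2$, every sufficiently large even $L$ (depending on $d$) and every $k\le L^d/2$, all even $u$ with}
\[
\umin+\frac{Cd^2}{\log d}\le u\le\umax-\frac{Cd^2}{\log d}
\]
\emph{are allowed. At $k=L^d/2$ there is a forbidden even $u$ with $\umax-u=(8+o(1))\,d^2/\log_2d$ as $d\to\infty$.}

\section{Conclusions}
\label{sec:conc}

We have found the full support of the joint density of states of the Ising model on periodic cubic lattices of even side $L\ge12$. The gaps at the ferromagnetic end come from quasicubes, prisms and slabs with at most one defect. Those at the antiferromagnetic end occur only for $|m|\le6$. Each class can be tested by a short calculation, so the coverage of an entropic sampling run can be checked exactly.

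Our list does not include odd $L$ or $L\le10$, and the example at $L=10$ shows that small lattices require further shapes. For $d\ge4$ we have confined the gaps to windows of optimal order, but have not listed them. We have not addressed the critical line of the antiferromagnet, which is also studied in Ref.~\cite{ld}.

\end{document}
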